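# A necessary and sufficient condition for desuspending polyhedral products

Claude

*Autonomous unpublished manuscript*

**Abstract.** Iriye and Kishimoto proved that the Bahri–Bendersky–Cohen–Gitler splitting of $\mathcal Z_K(C\underline X,\underline X)$ desuspends if the fat wedge filtration of the real moment-angle complex is trivial. We replace their hypothesis by a condition that is necessary and sufficient for every simplicial complex $K$ and every family $\underline X$ of CW complexes. The condition is stated in terms of real diagonal arrangements. We deduce the converse of their theorem, which they posed as a problem. We also show that whether $\mathcal Z_K(D^n,S^{n-1})$ is a co-H-space is independent of $n\ge2$, and that the answer for $n=1$ can be different.

## 1. Introduction

Let $K$ be a simplicial complex on $[m]$ containing all singletons, and let $\underline X=(X_1,\dots,X_m)$ be pointed CW complexes. The polyhedral product is
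$$\mathcal Z_K(C\underline X,\underline X)=\{z\in CX_1\times\dots\times CX_m:\{i:z_i\notin X_i\}\in K\}.$$
For $X_i=S^0$ it is the real moment-angle complex $\mathbb R\mathcal Z_K$, and for $X_i=S^1$ it is the moment-angle complex $\mathcal Z_K$.

Write $K_I$ for the full subcomplex on $I$, put $X^I=\bigwedge_{i\in I}X_i$, and let $S$ and $\Sigma$ denote unreduced and reduced suspension. We ask when
$$\mathcal Z_K(C\underline X,\underline X)\simeq\bigvee_{\emptyset\ne I\subset[m]}S|K_I|\wedge X^I.\tag{$*$}$$
By [BBCG], the two sides always become equivalent after one suspension.

### Previous results

- The main theorem of Iriye and Kishimoto [IK, Theorem 1.2] states that $(*)$ holds for all $\underline X$ if the fat wedge filtration of $\mathbb R\mathcal Z_K$ is trivial. They ask whether the converse holds [IK, Problem 11.1], and prove it when every two vertices span an edge.
- If the polyhedral product is a *simply connected* co-H-space, then $(*)$ holds. See [IK, Theorem 1.3], [BG1] and [IY, Proposition 3.5].
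- Beben and Grbić [BG1] give a sufficient condition, and a separate necessary condition, for $\mathcal Z_K$ to be a co-H-space. The necessary condition is sufficient for $\frac m3$-neighbourly complexes [BG2].
- There are characterizations for flag complexes [PT] and in dimension at most two [IK, §11], [IK2]. In general, Golodness over all fields does not imply $(*)$ for $\mathcal Z_K$ [IY].

### New results

For $t\in\mathbb R^I$, let $\operatorname{argmin}t$ be the set of indices where $t$ is smallest. Define open subsets $D_I\subset N_I$ of $\mathbb R^I$ by
$$D_I=\{t:\{i:t_i=c\}\in K\text{ for every }c\in\mathbb R\},\qquad N_I=\{t:\operatorname{argmin}t\in K\}.$$
Thus $D_I$ is the complement of the real diagonal arrangement of $K_I$. By Lemma 2.1 below, $N_I\simeq|K_I|$. The inclusion therefore defines a map
$$\mu_I\colon D_I\longrightarrow|K_I|.$$
Throughout, a *section* means a right homotopy inverse.

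**Theorem A.** *For any $K$ and any pointed CW complexes $X_1,\dots,X_m$, connected or not, the following are equivalent.*

1. *$\mathcal Z_K(C\underline X,\underline X)$ is a co-H-space.*
2. *The decomposition $(*)$ holds.*
3. *For every nonempty $I\subset[m]$, the map $S\mu_I\wedge1\colon SD_I\wedge X^I\to S|K_I|\wedge X^I$ has a section.*

The maps $\mu_I$ depend only on $K$, so Theorem A lets us compare different families $\underline X$. The next theorem solves [IK, Problem 11.1]. It also shows that a single family, which can be as highly connected as we like, decides the question for all families.

**Theorem B.** *The following are equivalent.*

- (a) *The fat wedge filtration of $\mathbb R\mathcal Z_K$ is trivial.*
- (b) *$\mathbb R\mathcal Z_K$ is a co-H-space.*
- (c) *Every $S\mu_I$ has a section.*
- (d) *$(*)$ holds for all $\underline X$.*
- (e) *$\mathcal Z_K(C\underline X,\underline X)$ is a co-H-space for some family $X_i=(\mathbb CP^\infty)^{\wedge n_i}$ with all $n_i\ge1$.*

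**Theorem C.** *The following are equivalent.*

- (a) *$\mathcal Z_K$ is a co-H-space.*
- (b) *$\mathcal Z_K(C\underline X,\underline X)$ is a co-H-space for some family $X_i=S^{n_i}$ with all $n_i\ge1$.*
- (c) *Every $S\mu_I$ has a stable section.*
- (d) *$(*)$ holds whenever all $X_i$ are connected co-H-spaces.*

These two sets of conditions differ, so Theorem A applies in cases that the theorem of Iriye and Kishimoto does not cover.

**Theorem D.** *There is a complex $K$ with a vertex $v$ such that $(*)$ holds whenever $X_v$ is a suspension, but the fat wedge filtration of $\mathbb R\mathcal Z_K$ is not trivial. In particular, $\mathcal Z_K$ is a suspension, while neither $\mathbb R\mathcal Z_K$ nor $\mathcal Z_K(C\mathbb CP^\infty,\mathbb CP^\infty)$ is a co-H-space.*

This complex is stably homotopy Golod but not homotopy Golod, in the sense of [IK]. So the first implication in [IK, Problem 11.6] is strict. Iriye and Yano [IY] showed that the second is strict.

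The link between diagonal arrangements and loops on polyhedral products is due to Dobrinskaya [Dob]. Beben and Grbić [BG1] combined related configuration spaces with Ganea's characterization of co-H-spaces. Tril [Tr] expressed moment-angle complexes as suspensions of diagonal arrangement complements when any two minimal non-faces meet. Our main tool is an explicit map of James–Hopf type (§4), which needs no connectivity assumption.

## 2. Preliminaries

We work with compactly generated spaces, and homology is integral unless stated otherwise. We take $CX=[0,1]\wedge X$, with $0$ as the base point of $[0,1]$. Put $\mathbf 1=(1,\dots,1)$.

### 2.1. The fat wedge filtration

Let $Z_I$ be the polyhedral product of $K_I$ and $(X_i)_{i\in I}$. Let $Z_I^-\subset Z_I$ be the subspace where at least one coordinate is the base point. When all $X_i=S^0$, these spaces are
$$R_I=\{y\in[0,1]^I:\{i:0<y_i<1\}\in K\},\qquad R_I^-=\{y\in R_I:\min y=0\}.$$
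We omit the subscript when $I=[m]$. Each $Z_I$ is a retract of $Z$. The spaces $Z_I$ and $Z_I^-$ are connected because $K$ contains all singletons.

Put
$$L_I=\{y\in[0,1]^I:\min y=0,\ \{i:y_i<1\}\in K\}.$$
We identify $L_I$ with $|K_I|$ by $y\mapsto(\mathbf 1-y)/\sum_i(1-y_i)$. A point of $R_I\setminus R_I^-$ other than $\mathbf 1$ can be written uniquely as
$$y=s\mathbf 1+(1-s)\ell,\qquad s=\min y\in(0,1),\quad\ell\in L_I.\tag{2.1}$$
Thus $R_I$ is the unreduced mapping cone of the inclusion $\varphi_I\colon L_I\to R_I^-$. This is the attaching map of [IK, §3]. The fat wedge filtration of $\mathbb R\mathcal Z_K$ is called *trivial* if every $\varphi_I$ is null-homotopic.

For pointed pairs, write
$$(B,M)\wedge(Y,Y')=(B\wedge Y,\ M\wedge Y\cup B\wedge Y').$$
Call $(Q',P')$ a *pushout* of $(Q,P)$ if $Q'=P'\cup_PQ$ for some map $P\to P'$.

Let $\Pi=\prod_iX_i$, and let $\Pi^-\subset\Pi$ be the fat wedge. The map $R\wedge\Pi_+\to Z$ given by $y\wedge x\mapsto(y_i\wedge x_i)_i$ matches up the relative cells, so that
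$$(Z,Z^-)\ \text{ is a pushout of }\ (R,R^-)\wedge(\Pi_+,\Pi^-_+).\tag{2.2}$$
Compare [IK, Theorem 4.1]. In particular, $Z_I/Z_I^-=SL_I\wedge X^I$.

### 2.2. The map $\mu$

If two vectors have the same argmin, then so does every vector on the segment between them. Hence two maps into $N$ with pointwise equal argmin are linearly homotopic in $N$. We use this repeatedly.

**Lemma 2.1.** *The inclusion $L\subset N$ is a homotopy equivalence. For the resulting map $\mu\colon D\to L$, the composite $\varphi\mu$ is null-homotopic.*

*Proof.* If $K$ is the full simplex $\Delta$, then $L$, $N$ and $D$ are contractible. Assume $K\ne\Delta$.

The inclusion $L\subset N$ is linearly homotopic to the map $|K|\to N$, $z\mapsto-z$. By translation along $\mathbf 1$ and positive scaling, $-N$ deformation retracts onto
$$\{z\in|\partial\Delta|:\operatorname{argmax}z\in K\}.$$
This is the union of those open simplices of the barycentric subdivision $\operatorname{Sd}\partial\Delta$ that have a vertex in the full subcomplex $\operatorname{Sd}K$. It therefore deformation retracts onto $|K|$.

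For $t\in D$ and $s\ge0$, put
$$\varepsilon(t)=\min_{\sigma\notin K}\Big(\max_{i\in\sigma}t_i-\min_{i\in\sigma}t_i\Big)>0,\qquad \beta(t,s)_i=\operatorname{cl}\Big(\frac{t_i-\min t-s}{\varepsilon(t)}\Big),$$
where $\operatorname{cl}(a)=\max(0,\min(1,a))$.

Any set of indices on which $t$ varies by less than $\varepsilon(t)$ is a face of $K$. Hence $\beta(t,s)\in R^-$ and $\beta(t,0)\in L$. Since $\beta(t,0)$ and $t$ have the same argmin, $\beta(-,0)$ represents $\mu$. Letting $s$ run from $0$ to $\max t-\min t$ contracts it in $R^-$. ∎

### 2.3. Connected components

Let $L_1,\dots,L_r$ be the components of $L$, each with a chosen base point. The arrangement complement $D$ has the homotopy type of a finite CW complex. Choose a base point in each component of such a model, and deform $\mu$ to a cellular map taking base points to base points.

Let $E_j$ be the wedge of the components that map to $L_j$. There is at least one such component: take $t$ with distinct coordinates and with its minimum at a vertex of $L_j$. We obtain pointed maps of connected finite complexes
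$$\mu_j\colon E_j\to L_j.$$

For a CW complex $Y$ with a base point in each component $Y_c$, there is an equivalence $SY\to S\pi_0Y\vee\bigvee_c\Sigma Y_c$. It is natural for maps preserving the chosen points. Thus
$$S\mu\simeq S\pi_0(\mu)\vee\bigvee_j\Sigma\mu_j.$$
Since $\pi_0(\mu)$ is onto, for every pointed CW complex $Y$ we have
$$S\mu\wedge1_Y\text{ has a section}\iff\text{every }\Sigma\mu_j\wedge1_Y\text{ has a section}.\tag{2.3}$$
Write $p_j\colon SL\to\Sigma L_j$ for the projection.

Let
$$M_j=L_j\cup_{\mu_j}CE_j,\qquad B_j=M_j\cup CL_j,$$
and let $\theta_j\colon L_j\to M_j$ be the inclusion. By the Puppe sequence, $B_j\simeq\Sigma E_j$, and the quotient map $B_j\to B_j/M_j=\Sigma L_j$ corresponds to $\Sigma\mu_j$ up to sign.

**Lemma 2.2.** *The restriction $\varphi|L_j$ factors up to homotopy through $\theta_j$. The pair $(R,R^-)$ is homotopy equivalent to a pushout of the wedge of the pairs $(B_j,M_j)$ and $r-1$ copies of $(S^1,*)$.*

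*Proof.* As $R^-$ is connected, we may deform $\varphi$ so that it is pointed on each $L_j$. Up to homotopy relative to $R^-$, its mapping cone is then obtained by attaching the cones $CL_j$ and wedging on $r-1$ circles.

By Lemma 2.1, $\varphi\mu_j$ is freely null-homotopic on each wedge summand of $E_j$. It is therefore null-homotopic as a pointed map. So $\varphi|L_j$ extends over $M_j$, and attaching $CL_j$ along $L_j$ is the same as attaching $B_j$ along $M_j$. ∎

**Lemma 2.3.** *If every $\mu_I$ is surjective on $H_1$, then every $M_j$ is simply connected.*

*Proof.* The map $\pi_1L_j\to\pi_1M_j$ is onto. It kills every loop that is freely homotopic to the image of a loop in $D$.

Splitting edge loops at repeated vertices and along chords shows that $\pi_1L_j$ is normally generated by the full subcomplexes $K_I$ of $L_j$ that are boundaries of polygons, including triangles. Fix such an $I$.

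Extend $t\in\mathbb R^I$ to $\mathbb R^m$ by setting $t_i=i+\max_{k\in I}t_k$ for $i\notin I$. This sends $D_I$ into $D$ and $N_I$ into $N$, and it preserves argmin. On $L_I$ it is linearly homotopic to the usual inclusion $|K_I|\subset|K|$. Hence the composite $D_I\to|K_I|\subset|K|$ factors through $\mu$ up to homotopy.

By hypothesis, loops coming from $D_I$ generate $H_1(K_I)=\pi_1|K_I|\cong\mathbb Z$. So the polygon dies in $M_j$. ∎

## 3. Theorem A: (3) implies (2)

Say that a pointed CW pair $(Q,P)$ *splits* if the inclusion of $P$ extends to a homotopy equivalence $P\vee Q/P\to Q$. Splitting is preserved by wedges and by homotopy equivalences of pairs. By the gluing lemma it is also preserved by pushouts.

The homology sequence and Whitehead's theorem give the following test:

> If $P$, $Q$ and $Q/P$ are simply connected and $Q\to Q/P$ has a section, then $(Q,P)$ splits.

**Proposition 3.1.** *If condition (3) holds, then every pair $(Z_I,Z_I^-)$ splits.*

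*Proof.* Condition (3) passes to full subcomplexes, so we may take $I=[m]$. By (2.2) and Lemma 2.2, it suffices to split the pairs
$$\Sigma(\Pi_+,\Pi^-_+)\qquad\text{and}\qquad(Q,P)=(B_j,M_j)\wedge(\Pi_+,\Pi^-_+).$$

The pair $(\Pi_+,\Pi^-_+)$ is the smash product of the pairs $(X_{i+},\{*\}_+)$, and
$$\Sigma(X_{i+},\{*\}_+)\simeq(S^1,S^1)\vee(\Sigma X_i,*).$$
Applying this to one factor at a time gives $\Sigma(\Pi_+,\Pi_+^-)\simeq(Y,Y)\vee(\Sigma X^{[m]},*)$ for some $Y$. So the first pair splits, and $\Sigma\Pi_+\to\Sigma X^{[m]}$ has a section.

For the second pair, the quotient map is the composite
$$Q=B_j\wedge\Pi_+\longrightarrow B_j\wedge X^{[m]}\longrightarrow\Sigma L_j\wedge X^{[m]}=Q/P.$$
The first arrow has a section because $B_j$ is equivalent to a suspension. The second has one by (2.3). Both $Q$ and $Q/P$ are equivalent to suspensions of connected complexes, so they are simply connected.

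It remains to show that
$$P=(M_j\wedge\Pi_+)\cup_{M_j\wedge\Pi^-_+}(B_j\wedge\Pi^-_+)$$
is simply connected. The group $\pi_1(M_j\wedge\Pi_+)$ is a free product of copies of $\pi_1M_j$, one for each component of $\Pi$. The space $B_j\wedge\Pi^-_+$ is simply connected. By van Kampen's theorem, these copies generate $\pi_1P$, and a copy dies if its component meets $\Pi^-$.

If some $X_i$ is connected, then every component of $\Pi$ meets $\Pi^-$, and we are done. Otherwise $S^0$ is a retract of every $X^I$. Then (3) gives a section of every $S\mu_I$, and Lemma 2.3 gives $\pi_1M_j=1$. ∎

The space $Z$ is built from a point by adjoining the subspaces $Z_I$ in order of increasing $|I|$. Each step is a pushout of $(Z_I,Z_I^-)$. Proposition 3.1 therefore gives $Z\simeq\bigvee_IZ_I/Z_I^-$, which is $(*)$.

Thus (3) implies (2). Clearly (2) implies (1).

## 4. A Hopf invariant with values in the diagonal arrangement

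### 4.1. Two maps

Let $G$ be the polyhedral product of $K$ and the family $(X_{i+})$. A point of $C(X_{i+})$ has a *height* $y_i\in[0,1]$. If $y_i>0$, it also has a *position* $x_i\in X_i$. The space $G$ consists of the points of $\prod_iC(X_{i+})$ whose height vector $y$ lies in $R$. Its base point is the point with $y=0$.

Put $A=\Omega G$. Extend each loop $\gamma\colon[0,1]\to G$ to $\mathbb R$ by the base point. Write $y_i(s)$ and $x_i(s)$ for the heights and positions of $\gamma(s)$. The basic observation is
$$0<y_i(t_i)<1\ \text{ for all }i\quad\Longrightarrow\quad t\in D\cap(0,1)^m.\tag{4.1}$$
Indeed, $\{i:t_i=c\}$ is then contained in the face $\{i:0<y_i(c)<1\}$.

Let $\rho(a)=\operatorname{cl}(3a-1)$, and use $[0,1]/\{0,1\}$ for suspension coordinates. Given $s$ and $\gamma$, define recursively
$$t_1=s,\qquad t_{i+1}=y_i(t_i)\quad(1\le i\le m).$$
So the height of each coordinate is used as the time at which to read the next coordinate.

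If $0<t_{m+1}<1$, downward induction shows that all $t_i$ lie in $(0,1)$. Then $t=(t_1,\dots,t_m)\in D$ by (4.1). Define
$$h\colon\Sigma A\to\Sigma(D\times\Pi)_+,\qquad h(s\wedge\gamma)=\rho(t_{m+1})\wedge\big(t,(x_i(t_i))_i\big)$$
if $0<t_{m+1}<1$, and let $h$ be the base point otherwise.

If a point of $G$ satisfies $0<\min y<1$, then $y\in N$. Define
$$\kappa\colon G\to\Sigma(N\times\Pi)_+,\qquad\kappa(z)=\rho(\min y)\wedge(y,x)$$
if $0<\min y<1$, and let $\kappa$ be the base point otherwise.

Both maps are continuous, because $\rho$ sends the complement of $[\frac13,\frac23]$ to the base point. Let $\iota\colon\Sigma(D\times\Pi)_+\to\Sigma(N\times\Pi)_+$ be the inclusion, and let $\mathrm{ev}\colon\Sigma\Omega G\to G$ be evaluation.

**Proposition 4.1.** *In each degree of reduced homology, $\iota_*h_*=\pm\,\kappa_*\mathrm{ev}_*$.*

### 4.2. Transfers

We prove the proposition with an elementary form of Dold's transfer [Dol].

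A *system* of rank $n$ with labels in $Y$ is a pair $(F,g)$ as follows.

- $F\colon\mathbb R^n\times A\to\mathbb R^n$ is a map whose zero set $O$ lies in $B\times A$, for some compact ball $B$.
- $g\colon U\to Y$ is a map defined on an open neighbourhood $U$ of $O$.

Its *transfer* is the composite
$$\begin{aligned}
H_k(A)&\cong H_{k+n}\big((\mathbb R^n,\mathbb R^n\setminus B)\times A\big)\to H_{k+n}\big(\mathbb R^n\times A,(\mathbb R^n\times A)\setminus O\big)\\
&\cong H_{k+n}(U,U\setminus O)\xrightarrow{(F,g)_*}H_{k+n}\big((\mathbb R^n,\mathbb R^n\setminus0)\times Y\big)\cong H_k(Y).
\end{aligned}$$
It is unchanged by enlarging $B$ or shrinking $U$. We need four properties.

**(T1) Homotopy.** The two ends of a system over $A\times[0,1]$ have the same transfer. This follows from naturality.

**(T2) Coordinates.** A homeomorphism of the source $\mathbb R^n$, or of the target $(\mathbb R^n,0)$, changes the transfer at most by a sign.

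**(T3) Elimination.** Suppose the variables are $(s,w)\in\mathbb R^{n-l}\times\mathbb R^l$ and $F=(F',\,w-\psi(s,\gamma))$ with $\psi$ bounded. Then substituting $w=\psi$ in $F'$ and $g$ gives a system of rank $n-l$ with the same transfer, up to sign.

To see this, first replace $w$ by $(1-u)w+u\psi$ in $F'$ and $g$, for $0\le u\le1$. This leaves the zero set unchanged, and at $u=1$ neither $F'$ nor $g$ depends on $w$. Next deform $w-\psi$ linearly to $w$. The result is the product of the smaller system with the identity of $\mathbb R^l$.

**(T4) Rank one.** Let $\eta\colon\mathbb R\times A\to[0,1]$ vanish when $s\notin(0,1)$ and when $\gamma$ is constant. Let $g$ be a label defined where $0<\eta<1$. Consider the map $\Sigma A\to\Sigma Y_+$ given by $\rho(\eta)\wedge g$. Under the suspension isomorphisms, its composite with $\Sigma A_+\to\Sigma A$ induces the transfer of $(\eta-\frac12,g)$.

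Indeed, the preimage of $\{\frac12\}\times Y$ is the zero set, and near the zero set the map is $(3\eta-1,g)$. The assertion follows from naturality of excision.

### 4.3. Proof of Proposition 4.1

The map $\Sigma A_+\to\Sigma A$ is onto in homology. By (T4), it suffices to compare the transfers of the rank one systems defining $\iota h$ and $\kappa\circ\mathrm{ev}$. We compare both with the rank $m$ system
$$F_i(t,\gamma)=y_i(t_i)-\tfrac12,\qquad g(t,\gamma)=\big(t,(x_i(t_i))_i\big)\in N\times\Pi.\tag{4.2}$$
By (4.1), this is a system, with its label defined wherever all $y_i(t_i)$ lie in $(0,1)$.

*Comparison with $\iota h$.* Keep $F_m$ and $g$. For $i<m$ and $0\le u\le1$, put
$$F_i^u=y_i(t_i)-\tfrac{1-u}{2}-u\,t_{i+1}.$$
At a zero we have $y_m(t_m)=\frac12$, so $t_m\in(0,1)$. By downward induction, all $y_i(t_i)$ and all $t_i$ lie in $(0,1)$. So this is a homotopy of systems.

At $u=1$, eliminate $t_m,\dots,t_2$ in turn, using (T2) and (T3). What remains is the system defining $\iota h$.

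*Comparison with $\kappa\circ\mathrm{ev}$.* Put $s=\min t$ and $t_i^u=(1-u)t_i+us$. Define
$$F_i^u=y_i(t_i^u)-\tfrac12-u(t_i-s),\qquad g^u=\big(t,(x_i(t_i^u))_i\big).$$
At $u=0$ this is (4.2). At any zero of $F^u$, the following hold.

- For every $i$ we have $y_i(t_i^u)\ge\frac12$. Hence $x_i(t_i^u)$ is defined and $t_i^u\in(0,1)$.
- For $i\in\operatorname{argmin}t$ we have $y_i(s)=\frac12$. Hence $s\in(0,1)$ and $\operatorname{argmin}t\in K$, so $t\in N$.
- For every $i$ we have $0\le t_i-s=(t_i^u-s)+u(t_i-s)\le\frac32$.

So the zeros are uniformly bounded, and $g^u$ is defined near them with values in $N\times\Pi$. This is again a homotopy of systems. At $u=1$ it gives
$$F^1=y(s)-(t-s\mathbf 1)-\tfrac12\mathbf 1,\qquad g^1=(t,x(s)).$$

Apply the homeomorphism $\mathbb R^m\to\mathbb R\times(\mathbb R^m/\mathbb R\mathbf 1)$, $a\mapsto(\min a,[a])$, in both source and target. The variables become $s$ and $w=[t]$. The second component of $F^1$ becomes $[y(s)]-w$.

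Eliminating $w$ amounts to substituting $t=y(s)+(s-\min y(s))\mathbf 1$. We obtain the rank one system with equation and label
$$\min y(s)-\tfrac12,\qquad\big(y(s)+(s-\min y(s))\mathbf 1,\ x(s)\big).$$
Since $N$ is invariant under translation along $\mathbf 1$, the label is homotopic to $(y(s),x(s))$. This is the system defining $\kappa\circ\mathrm{ev}$. ∎

## 5. Theorem A: (1) implies (3)

Suppose $Z$ is a co-H-space. Its retracts $Z_I$ are also co-H-spaces, so it suffices to treat $I=[m]$. Put $Y=X^{[m]}$. By (2.3), we must find a section of $\Sigma\mu_j\wedge1_Y$ for each $j$.

Let $q_I\colon Z\to Z_I\to Z_I/Z_I^-$ be the projection, and put $q=q_{[m]}\colon Z\to SL\wedge Y$.

**Step 1: a map into $\Sigma\Omega G$.** The maps $X_{i+}\to X_i$ induce a map $\pi\colon G\to Z$. The subspace of $G$ where $\{i:y_i<1\}\in K$ is the polyhedral product of the unreduced cones on the $X_i$ with their bases. On this subspace $\pi$ is a homotopy equivalence, by homotopy invariance of polyhedral products of CW pairs.

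Since $G$ is connected, there is therefore a pointed map $e\colon Z\to G$ with $\pi_*e_*=1$. By Ganea [Ga], evaluation $\Sigma\Omega Z\to Z$ has a section. Composing it with $\Sigma\Omega e$ gives
$$\lambda\colon Z\to\Sigma\Omega G\qquad\text{with}\qquad\pi_*\mathrm{ev}_*\lambda_*=1.$$

**Step 2: a lift in homology.** Define $b\colon(N\times\Pi)_+\to L_j\wedge Y$ using the equivalence $N\simeq L$, sending the components other than $L_j$ to the base point. Define $b'\colon(D\times\Pi)_+\to E_j\wedge Y$ in the same way. Then
$$(\Sigma\mu_j\wedge1)\circ\Sigma b'\simeq\Sigma b\circ\iota,\qquad\Sigma b\circ\kappa\simeq(p_j\wedge1)\circ q\circ\pi.$$
The first relation follows from the definition of $\mu_j$. For the second, deform the label $y$ in $\kappa$ linearly to the point $\ell$ of (2.1), which has the same argmin. Then deform $\rho$ to the identity.

Set
$$g=\Sigma b'\circ h\circ\lambda\colon Z\to\Sigma E_j\wedge Y.$$
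Proposition 4.1 and Step 1 give
$$(\Sigma\mu_j\wedge1)_*\,g_*=\pm(p_j\wedge1)_*\,q_*.\tag{5.1}$$

**Step 3: the section.** Use the comultiplication to add the maps $q_I$. This gives
$$f\colon Z\to W:=\bigvee_{I\ne\emptyset}Z_I/Z_I^-,$$
whose projection to the $I$th summand is homotopic to $q_I$.

The map $f$ is a homology isomorphism. Indeed, consider a cell of $Z$ whose non-basepoint coordinates are indexed by $J$. It is sent by $q_J$ to the corresponding cell, and by $q_I$ to the base point unless $I\subset J$. So the $q_I$ together give a triangular isomorphism of reduced cellular chain complexes.

The target of $g$ is simply connected. The obstructions to factoring $g$ through $f$ thus lie in cohomology groups of the mapping cone of $f$ with constant coefficients, and these vanish. Hence $g\simeq g'f$ for some map $g'\colon W\to\Sigma E_j\wedge Y$.

Let $g''$ be the restriction of $g'$ to the wedge summand $\Sigma L_j\wedge Y$ of $SL\wedge Y\subset W$. By (5.1), the composite $(\Sigma\mu_j\wedge1)g''$ induces $\pm1$ in each degree. It is a self-map of a simply connected complex, so it is a homotopy equivalence. Therefore $\Sigma\mu_j\wedge1$ has a section.

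This completes the proof of Theorem A. ∎

## 6. Proofs of Theorems B and C

### 6.1. Theorem B, conditions (a)–(d)

If (a) holds, then $R$ is a wedge of suspensions, which gives (b). Theorem A gives (b)⇒(c)⇒(d)⇒(b), since a section can be smashed with any space.

Suppose (c) holds. Proposition 3.1 with $X_i=S^0$ shows that $R_I^-\to R_I$ has a left homotopy inverse. The map $\varphi_I$ becomes null-homotopic in its mapping cone $R_I$. Hence $\varphi_I$ is itself null-homotopic, which is (a).

### 6.2. Theorem B, condition (e)

Clearly (d) implies (e). For the converse we use Lannes' functor $T$. In this subsection $p$ is a prime, $V=\mathbb Z/p$, and $H^*$ is mod $p$ cohomology. We need the following standard facts [La], [Sch].

- The functor $T$ is left adjoint to $H^*BV\otimes-$ on unstable modules. It is exact, commutes with tensor products, and fixes finite modules.
- Put $\Lambda=\operatorname{Hom}(V,S^1)\times BS^1$, and regard $BS^1\simeq\mathbb CP^\infty$ as a topological abelian group. The map $\omega\colon\Lambda\times BV\to BS^1$ given by $\omega((\chi,z),b)=z\cdot B\chi(b)$ induces an isomorphism $TH^*BS^1\cong H^*\Lambda$.
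- Suppose $U$ is simply connected, $H^*U$ and $TH^*U$ have finite type, and $TH^*U$ vanishes in degree one. Then the natural map $TH^*U\to H^*\operatorname{Map}(BV,U^\wedge_p)$ is an isomorphism [La, §3.2].

We also use the Hasse principle [MP, §13.1]: a map from a connected finite complex to a simply connected finite complex is null-homotopic if it becomes so after completion at every prime.

**Lemma 6.1.** *Let $\theta\colon J\to M$ be a pointed map of connected finite complexes, with $M$ simply connected. Let $Y=(\mathbb CP^\infty)^{\wedge n}$ with $n\ge1$. If $\theta\wedge1_Y$ is null-homotopic, then so is $\theta$.*

*Proof.* Fix $p$ and base $\Lambda$ at its identity element. Define
$$\Psi\colon M\wedge\Lambda^{\wedge n}\to\operatorname{Map}\big(BV,(M\wedge Y)^\wedge_p\big)$$
by
$$\Psi(z\wedge a_1\wedge\dots\wedge a_n)(b)=z\wedge\omega(a_1,b)\wedge\dots\wedge\omega(a_n,b).$$
By the first two facts, this formula induces an isomorphism $TH^*(M\wedge Y)\cong H^*(M\wedge\Lambda^{\wedge n})$. This module has finite type and vanishes in degree one. By the third fact, $\Psi$ is a mod $p$ homology isomorphism. It therefore becomes an equivalence after $p$-completion.

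Choose a point $a$ of $\Lambda^{\wedge n}$ outside the base point component. The map $i_a\colon M\to M\wedge\Lambda^{\wedge n}$, $z\mapsto z\wedge a$, has a retraction.

The adjoint of $\Psi i_a\theta$ factors through $\theta\wedge1_Y$, so $\Psi i_a\theta$ is null-homotopic. Complete at $p$, cancel $\Psi$, and apply the retraction. This shows that $J\to M^\wedge_p$ is null-homotopic. The Hasse principle finishes the proof. ∎

Now assume (e). By Theorem A, every $S\mu_I\wedge1_{X^I}$ has a section. The reduced homology of $X^I$ is free and nonzero, so every $\mu_I$ is onto in homology by the Künneth theorem. By Lemma 2.3, every $M_j$ is simply connected.

Put $Y=X^{[m]}$. By (2.3) and the test in §3, the pair $(B_j\wedge Y,M_j\wedge Y)$ splits. Since $L_j\to B_j$ is null-homotopic, so is $\theta_j\wedge1_Y$. By Lemma 6.1, $\theta_j$ is null-homotopic.

By Lemma 2.2 and the connectedness of $R^-$, the map $\varphi$ is null-homotopic. The same argument applies to every full subcomplex, so (a) holds. This proves Theorem B. ∎

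### 6.3. Theorem C

The implications (d)⇒(a)⇒(b) are clear, and (b)⇒(c) follows from Theorem A.

Assume (c), and put $n=|I|$. The spaces $\Sigma^nSD_I$ and $\Sigma^nS|K_I|$ are $n$-connected, and the second has dimension at most $2n$. By Freudenthal's theorem, the stable section desuspends to a section of $\Sigma^nS\mu_I$.

If each $X_i$ is a connected co-H-space, then it is a homotopy retract of $\Sigma\Omega X_i$. So $X^I$ is a homotopy retract of an $n$-fold suspension. Hence $S\mu_I\wedge1_{X^I}$ has a section, and Theorem A gives (d). ∎

## 7. Proof of Theorem D

Like Iriye and Yano [IY], we build the complex from a simplicial map between spheres, though by a different construction. Take
$$\alpha=\sigma_9\circ\nu_{16}\in\pi_{19}(S^9).$$
Toda's calculation of the 10-stem [To, Theorem 7.3 and (7.20)] gives
$$\Sigma^2\alpha=\sigma_{11}\nu_{18}\ne0,\qquad\Sigma^3\alpha=\sigma_{12}\nu_{19}=0.$$

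**The complex.** Choose a triangulation $\Gamma$ of $S^{19}$, with vertex set $V$, and a simplicial map $c\colon\Gamma\to\partial\Delta^{10}$ representing $\alpha$. Regard $c$ as a colouring of $V$ by eleven colours. All colours occur, because $\alpha\ne0$. Let $\Theta\supset\Gamma$ be the complex of all subsets of $V$ that miss at least one colour.

**Lemma 7.1.** *The inclusion $|\Gamma|\to|\Theta|$ is equivalent to $\alpha$. For $\emptyset\ne U\subsetneq V$, the inclusion $|\Gamma_U|\to|\Theta_U|$ is null-homotopic.*

*Proof.* If $U$ misses a colour, then $\Theta_U$ is a simplex.

Otherwise $c\colon\Theta_U\to\partial\Delta^{10}$ is a homotopy equivalence. Indeed, choosing one vertex of each colour gives a simplicial right inverse, and the other composite is contiguous to the identity. Taking $U=V$ proves the first claim.

If $U\ne V$, then $|\Gamma_U|$ misses a point of the sphere $|\Gamma|$. So $c$ is null-homotopic on $|\Gamma_U|$, which proves the second claim. ∎

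Let $\Delta^V$ be the full simplex on $V$. Take three new vertices $u,v,w$ and define
$$\Gamma'=\Delta^V\cup(v*\Gamma),\qquad\Theta'=\Delta^V\cup(v*\Theta),\qquad K=(u*\Theta')\cup(w*\Gamma').$$

**The filtration is not trivial.** By [IK, Theorem 6.8], triviality would make every inclusion $K_{I\sqcup J}\to K_I*K_J$ null-homotopic, for $I$ and $J$ nonempty and disjoint.

Take $I=\{u,w\}$ and $J=V\cup\{v\}$. Then $K_I$ consists of two points and $K_J=\Theta'$. On the subcomplex $K_I*\Gamma'\subset K$, the inclusion is the suspension of $|\Gamma'|\to|\Theta'|$. Collapsing $\Delta^V$ identifies the latter map with $\Sigma\alpha$. Since $\Sigma^2\alpha\ne0$, the inclusion $K\to K_I*K_J$ is essential.

**The decomposition holds if $X_v$ is a suspension.** Write $Z(\Theta)$, and so on, for the polyhedral product of a complex on its own vertex set. We have
$$Z(\Theta')=\Big(\prod_{i\in V}CX_i\times X_v\Big)\cup\big(Z(\Theta)\times CX_v\big)\simeq\Sigma Z(\Theta)\wedge X_v.$$
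The same holds for $\Gamma'$, compatibly with the inclusion.

The suspended splitting of [BBCG] is natural for inclusions of subcomplexes [IK, Corollary 4.2]. So $Z(\Gamma')\to Z(\Theta')$ is equivalent to the wedge, over nonempty $U\subset V$, of the maps
$$\Sigma S|\Gamma_U|\wedge X^U\wedge X_v\longrightarrow\Sigma S|\Theta_U|\wedge X^U\wedge X_v.$$
For $U\ne V$ these are null-homotopic by Lemma 7.1. For $U=V$ the map is null-homotopic because $X_v$ is a suspension and $\Sigma^3\alpha=0$. Hence the inclusion
$$P:=Z(\Gamma')\times X_u\longrightarrow Q:=Z(\Theta')\times CX_u$$
is null-homotopic.

We finish with a standard pushout argument (compare [GT]). By the definition of $K$,
$$Z(K)=(Q\times X_w)\cup_{P\times X_w}(P\times CX_w).$$
Deform $P\to Q$ to the constant map. Then $Z(K)$ becomes the homotopy pushout of
$$Q\times X_w\longleftarrow X_w\longrightarrow P*X_w.$$
The right-hand map is null-homotopic, so
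$$Z(K)\simeq(Q\wedge X_{w+})\vee(P*X_w).$$
Since $Q\simeq\Sigma Z(\Theta)\wedge X_v$, this is a suspension. By Theorem A, $(*)$ holds.

The remaining assertions of Theorem D follow from Theorem B. ∎

Finally, $\mathcal Z_K$ is a co-H-space, so $K$ is stably homotopy Golod by [IK, Theorems 1.3 and 6.8]. The essential inclusion found above shows that $K$ is not homotopy Golod.

## References

- **[BBCG]** A. Bahri, M. Bendersky, F. R. Cohen, S. Gitler, *The polyhedral product functor: a method of decomposition for moment-angle complexes, arrangements and related spaces*, Adv. Math. 225 (2010), 1634–1668.
- **[BG1]** P. Beben, J. Grbić, *Configuration spaces and polyhedral products*, Adv. Math. 314 (2017); arXiv:1409.4462.
- **[BG2]** P. Beben, J. Grbić, *$\frac n3$-neighbourly moment-angle complexes and their unstable splittings*, arXiv:1510.05283.
- **[Dob]** N. Dobrinskaya, *Loops on polyhedral products and diagonal arrangements*, arXiv:0901.2871.
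- **[Dol]** A. Dold, *The fixed point transfer of fibre-preserving maps*, Math. Z. 148 (1976), 215–244.
- **[Ga]** T. Ganea, *Cogroups and suspensions*, Invent. Math. 9 (1970), 185–197.
- **[GT]** J. Grbić, S. Theriault, *The homotopy type of the complement of a coordinate subspace arrangement*, Topology 46 (2007), 357–396.
- **[IK]** K. Iriye, D. Kishimoto, *Fat wedge filtration and decomposition of polyhedral products*, Kyoto J. Math. 59 (2019); arXiv:1412.4866. Numbering follows the arXiv version.
- **[IK2]** K. Iriye, D. Kishimoto, *Two-dimensional Golod complexes*, arXiv:2010.06753.
- **[IY]** K. Iriye, T. Yano, *A Golod complex with non-suspension moment-angle complex*, arXiv:1601.03472.
- **[La]** J. Lannes, *Sur les espaces fonctionnels dont la source est le classifiant d'un $p$-groupe abélien élémentaire*, Publ. Math. IHÉS 75 (1992), 135–244.
- **[MP]** J. P. May, K. Ponto, *More Concise Algebraic Topology*, University of Chicago Press, 2012.
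- **[PT]** T. Panov, S. Theriault, *The homotopy theory of polyhedral products associated with flag complexes*, Compos. Math. 155 (2019); arXiv:1709.00388.
- **[Sch]** L. Schwartz, *Unstable Modules over the Steenrod Algebra and Sullivan's Fixed Point Set Conjecture*, University of Chicago Press, 1994.
- **[To]** H. Toda, *Composition Methods in Homotopy Groups of Spheres*, Ann. of Math. Studies 49, Princeton University Press, 1962.
- **[Tr]** V. Tril, *On the connection between coordinate and diagonal arrangement complements*, arXiv:2409.18001.
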